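\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage{indentfirst}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{Cl}{Claim}
\newcommand{\cov}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}

\title{DP color functions versus chromatic polynomials:\\ a short proof of two theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P(G,m)$ be the chromatic polynomial of a connected graph $G$, and let $P_{DP}(G,m)$ be its DP color function. Zhang and Dong proved that if $G$ is DP-good, then for large $m$ the two functions agree and only the canonical cover attains the minimum. They also proved that $P_{DP}(G,m)<P(G,m)$ for large $m$ if $G$ has a suitably oriented edge set of even girth.

We give a short, self-contained proof of both theorems. It rests on one counting lemma: in the inclusion-exclusion formula comparing the two counts, every term that does not come from a cycle is negligible beside the largest term that does. Both conclusions are obtained for all $m\ge |E(G)|\,2^{|E(G)|}$.
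\end{abstract}

\section{Introduction}\label{secintro}

\subsection{Proper coloring and DP coloring}

Throughout, $G$ is a connected simple graph with $n$ vertices and $\eps$ edges. Paths, cycles and forests are identified with their edge sets, so a cycle $C$ has length $|C|$. For $A\subseteq E(G)$, the number of components of the graph $(V(G),A)$ is written $c(A)$. We put $[m]=\{1,\dots,m\}$.

The \textit{chromatic polynomial} $P(G,m)$, which goes back to Birkhoff~\cite{Birk}, is the number of maps $V(G)\to[m]$ giving different values to adjacent vertices. Dvo\v{r}\'{a}k and Postle~\cite{DvP} introduced DP coloring as an extension of proper coloring and list coloring. An \textit{$m$-fold cover} of $G$ is a pair $\cov=(L,H)$, where $H$ is a graph such that
\begin{itemize}
\item $V(H)$ is partitioned into cliques $L(v)$, $v\in V(G)$, each of size $m$; and
\item for $u\ne v$, the edges between $L(u)$ and $L(v)$ form a matching, which is empty unless $uv\in E(G)$.
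\end{itemize}
The cover is \textit{full} if this matching is perfect for every $uv\in E(G)$. An \textit{$\cov$-coloring} is an independent set of $H$ with one vertex in each $L(v)$, and $P_{DP}(G,\cov)$ is the number of $\cov$-colorings. Minimizing this number over all $m$-fold covers gives the \textit{DP color function} $P_{DP}(G,m)$ of Kaul and Mudrock~\cite{KM}.

In the \textit{canonical cover}, $L(v)=\{v\}\times[m]$, and $(u,a)$ is matched to $(v,a)$ for all $uv\in E(G)$ and $a\in[m]$. We denote its graph by $H_{G,m}$. It has exactly $P(G,m)$ colorings, whence $P_{DP}(G,m)\le P(G,m)$. Following~\cite{ZD}, we write
\begin{itemize}
\item $G\in DP_\approx$ if $P_{DP}(G,m)=P(G,m)$ for all large $m$;
\item $G\in DP_<$ if $P_{DP}(G,m)<P(G,m)$ for all large $m$; and
\item $G\in DP^*$ if, for all large $m$, every $m$-fold cover $\cov=(L,H)$ with $H\not\cong H_{G,m}$ satisfies $P_{DP}(G,\cov)>P(G,m)$.
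\end{itemize}
Note that $DP^*\subseteq DP_\approx$.

\subsection{Known results}

Graphs of even girth lie in $DP_<$, by Kaul and Mudrock~\cite{KM}, and graphs with a dominating vertex lie in $DP_\approx$, by Mudrock and Thomason~\cite{MT}. Dong and Yang~\cite{DY} generalized both results using the \textit{girth} $\ell_G(e)$ of an edge $e$, the least length of a cycle through $e$. Zhang and Dong~\cite{ZD} went further in each direction.

Call $G$ \textit{DP-good} if there are a spanning tree $T$, an ordering $e_1,\dots,e_q$ of the edges outside $T$, and cycles $C_1,\dots,C_q$ such that
\begin{itemize}
\item $e_i\in C_i\subseteq T\cup\{e_1,\dots,e_i\}$ for each $i\in[q]$;
\item $|C_i|=\ell_G(e_i)$, and this number is odd, for each $i\in[q]$; and
\item $\ell_G(e_1)\le\dots\le\ell_G(e_q)$.
\end{itemize}
Examples include plane near-triangulations and complete $k$-partite graphs with $k\ge3$.

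\begin{theo}[{\cite[Theorem 1.3]{ZD}}]\label{ZD1}
If $G$ is DP-good, then $G\in DP^*$.
\end{theo}

For $E^*\subseteq E(G)$, let $\ell_G(E^*)$ be the least length of a cycle having an odd number of edges in $E^*$. Suppose that the edges of $E^*$ have been directed. Going once around a cycle $C$, let $s(C)$ be the number of directed edges passed forwards minus the number passed backwards. We call $C$ \textit{balanced} if $s(C)=0$, and \textit{unbalanced} otherwise.

\begin{theo}[{\cite[Theorem 1.5]{ZD}}]\label{ZD2}
Suppose that $r_0=\ell_G(E^*)$ is finite and even, and that $E^*$ can be directed so that all cycles shorter than $r_0$ are balanced. Then $G\in DP_<$.
\end{theo}

The proofs in~\cite{ZD} group the terms of an inclusion-exclusion formula by $c(A)$ and examine the subgraphs occurring in the leading groups. They take seven and ten claims respectively, together with a list of facts from~\cite{DY}. We know of no shorter proof in the literature.

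Two recent papers use related ideas for other problems. Kaul, Mudrock, Sharma and Ullyot~\cite{KMSU} determine $P_{DP}(G,m)$ for bipartite $G$ and large $m$, and the leading term of $P(G,m)-P_{DP}(G,m)$ when the girth is even. Watanabe~\cite{Wat} compares independent sets in covers of a bipartite graph. He expresses the lowest-degree difference through the number of labels moved around shortest nontrivial cycles, which is the quantity $\delta(C)$ below.

\subsection{New results}

We prove Theorems~\ref{ZD1} and~\ref{ZD2} in the following explicit forms.

\begin{theo}\label{main1}
Let $G$ be DP-good and let $m\ge \eps2^\eps$. Then $P_{DP}(G,\cov)>P(G,m)$ for every $m$-fold cover $\cov=(L,H)$ of $G$, full or not, with $H\not\cong H_{G,m}$.
\end{theo}

\begin{theo}\label{main2}
Suppose that some edges of $G$ are directed so that an unbalanced cycle exists and the shortest unbalanced cycles have even length. Then $P_{DP}(G,m)<P(G,m)$ for all $m\ge\eps2^\eps$.
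\end{theo}

Theorem~\ref{main2} contains Theorem~\ref{ZD2}. Indeed, a cycle with an odd number of edges in $E^*$ is unbalanced, so in Theorem~\ref{ZD2} the shortest unbalanced cycles have length $r_0$.

The simplification comes from measuring all terms against the \textit{largest term contributed by a cycle}, whatever the length of that cycle. On this scale a single union bound disposes of every edge set that is not a cycle, for any full cover of any graph (Lemma~\ref{lemkey}). No grouping by $c(A)$ and no analysis of blocks or chords is then needed.

The other ingredients are not new. The inclusion-exclusion formula is due to Whitney~\cite{Whi}, and was applied to covers in~\cite{MT,DY}. Describing covers by permutations is standard~\cite{GT}. Claim~\ref{cl1} recasts the first claim of~\cite[Section 3]{ZD}. The cover in Section~\ref{sec<} is the one chosen in~\cite{ZD}, and we view it as a gain graph, as in Zaslavsky~\cite{Zas}. Everything we use is proved below.

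Section~\ref{secpre} contains the counting lemma. Theorems~\ref{main1} and~\ref{main2} are deduced in Sections~\ref{secgood} and~\ref{sec<}, and Section~\ref{secplane} adds an example.

\section{Notation and two facts on a full $m$-fold cover}\label{secpre}

Let $\cov=(L,H)$ be a full $m$-fold cover of $G$, with $L(v)=\{v\}\times[m]$. For each edge $uv$ there is a permutation $\pi_{uv}$ of $[m]$ such that $(u,a)$ is matched to $(v,\pi_{uv}(a))$, and $\pi_{vu}=\pi_{uv}^{-1}$. Say that a map $f:V(G)\to[m]$ \textit{follows} $uv$ if $f(v)=\pi_{uv}(f(u))$. The $\cov$-colorings correspond to the maps that follow no edge.

For $A\subseteq E(G)$, let $N(A)$ be the number of maps following every edge of $A$. In the canonical cover this number is $m^{c(A)}$, so we define the \textit{defect} of $A$ to be
$$
D(A)=m^{c(A)}-N(A).
$$
Inclusion-exclusion gives $P_{DP}(G,\cov)=\sum_A(-1)^{|A|}N(A)$ and $P(G,m)=\sum_A(-1)^{|A|}m^{c(A)}$. Hence
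\begin{equation}\label{eqie}
P_{DP}(G,\cov)-P(G,m)=\sum_{|A|\text{ odd}}D(A)-\sum_{|A|\text{ even}}D(A).
\end{equation}

For a cycle $C$ with consecutive vertices $v_1,\dots,v_k$, let $\delta(C)$ be the number of colors moved (that is, not fixed) by
$$
\pi_C=\pi_{v_kv_1}\circ\pi_{v_{k-1}v_k}\circ\dots\circ\pi_{v_1v_2}.
$$
Changing the first vertex or the direction conjugates or inverts $\pi_C$, so $\delta(C)$ depends only on $C$. Finally, let
$$
W=\max\{D(C): C\text{ is a cycle of }G\},
$$
with $W=0$ if $G$ is a tree.

\begin{lem}\label{lemkey}
\begin{enumerate}[(i)]
\item $D(A)\ge0$ for every $A\subseteq E(G)$.
\item $D(C)=\delta(C)\,m^{n-|C|}$ for every cycle $C$.
\item $D(A)\le \eps W/m$ for every $A\subseteq E(G)$ that is not a cycle.
\end{enumerate}
\end{lem}

\begin{proof}
Let $F$ be a maximal forest in $A$, so that $c(A)=n-|F|$. A map following all edges of $F$ is specified by freely choosing its value at one prescribed vertex in each component of $(V(G),F)$. Thus there are $m^{c(A)}$ such maps, and $D(A)$ counts those that fail to follow some edge of $A\setminus F$. This proves (i).

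For $e=uv\in A\setminus F$, let $C_e$ be the cycle in $F\cup\{e\}$, traversed from $u$ to $v$ in $F$ and then back along $e$. A map $f$ following all edges of $F$ fails to follow $e$ precisely when $\pi_{C_e}$ moves $f(u)$. Taking $u$ as a prescribed vertex, we see that there are exactly $\delta(C_e)m^{n-|F|-1}$ such maps. Therefore
\begin{equation}\label{equnion}
D(A)\le\sum_{e\in A\setminus F}\delta(C_e)\,m^{n-|F|-1}.
\end{equation}
If $A$ is a cycle, the sum has one term and equality holds. This proves (ii).

If $A$ is a forest, the sum is empty and (iii) holds. If $A$ is neither a forest nor a cycle, then the graph formed by its edges is disconnected or has a vertex of degree at least $3$. In either case \textit{we can choose $F$ not to be a path}: this is automatic in the first case, and in the second we include three edges at that vertex. Now each path $C_e\setminus\{e\}$ is a proper subset of $F$, so $|C_e|\le|F|$. By (ii), each term in~\eqref{equnion} is at most $D(C_e)/m\le W/m$. There are at most $\eps$ terms, and (iii) follows.
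\end{proof}

\begin{lem}\label{lemsign}
Assume that $W>0$ and $m\ge\eps2^\eps$.
\begin{enumerate}[(i)]
\item If $D(C)\le\eps W/m$ for every even cycle $C$, then $P_{DP}(G,\cov)>P(G,m)$.
\item If $D(C)\le\eps W/m$ for every odd cycle $C$, then $P_{DP}(G,\cov)<P(G,m)$.
\end{enumerate}
\end{lem}

\begin{proof}
In case (i), Lemma~\ref{lemkey}(iii) and the hypothesis show that each of the $2^{\eps-1}$ edge sets of even size has defect at most $\eps W/m\le W/2^\eps$. So the second sum in~\eqref{eqie} is at most $W/2$. A cycle of defect $W$ must then be odd, and the first sum is at least $W$ by Lemma~\ref{lemkey}(i). For (ii), exchange the two parities.
\end{proof}

\section{Proof of Theorem~\ref{main1}}\label{secgood}

Take $T$, $e_1,\dots,e_q$ and $C_1,\dots,C_q$ from the definition of a DP-good graph. Extend the matchings of $\cov$ to perfect matchings, obtaining a full cover $\cov'$ with $P_{DP}(G,\cov)\ge P_{DP}(G,\cov')$. The notation of Section~\ref{secpre} will refer to $\cov'$. By naming the vertices of the sets $L(v)$ successively, moving away from a root of $T$, we may assume that every edge of $T$ carries the identity permutation.

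Let $\sigma_j$ be the permutation on $e_j$, in either direction. The direction does not affect which colors are moved. Put
$$
Y_j=\{a\in[m]: a\text{ is moved by }\sigma_j\text{ and fixed by }\sigma_1,\dots,\sigma_{j-1}\}.
$$

\begin{Cl}\label{cl1}
$|Y_j|\le\delta(C_j)$ for each $j\in[q]$.
\end{Cl}

\begin{proof}
Traverse $C_j$ with $e_j$ last. The other edges lie in $T\cup\{e_1,\dots,e_{j-1}\}$, so they fix each $a\in Y_j$, while $e_j$ moves it. Hence $\pi_{C_j}$ moves every color in $Y_j$.
\end{proof}

\begin{Cl}\label{cl2}
$D(C)\le\eps W/m$ for every even cycle $C$.
\end{Cl}

\begin{proof}
As $C\not\subseteq T$, there is a largest index $i$ with $e_i\in C$. A color outside $Y_1\cup\dots\cup Y_i$ is fixed by every edge of $C$, so $\delta(C)\le\sum_{j\le i}\delta(C_j)$ by Claim~\ref{cl1}. For $j\le i$ we have $|C_j|\le\ell_G(e_i)\le|C|$. Since $|C_j|$ is odd and $|C|$ is even, it follows that $|C|\ge|C_j|+1$. By Lemma~\ref{lemkey}(ii),
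\[
D(C)=\delta(C)\,m^{n-|C|}\le\sum_{j\le i}\delta(C_j)\,m^{n-|C_j|-1}=\frac1m\sum_{j\le i}D(C_j)\le\frac{\eps W}{m}.\qedhere
\]
\end{proof}

If some $\sigma_j$ is not the identity, then some $Y_j$ is nonempty, so $W>0$ by Claim~\ref{cl1} and Lemma~\ref{lemkey}(ii). Claim~\ref{cl2} and Lemma~\ref{lemsign}(i) now give
$$
P_{DP}(G,\cov)\ge P_{DP}(G,\cov')>P(G,m).
$$

Otherwise $\cov'$ is canonical, and $H$ is a proper spanning subgraph of $H_{G,m}$, missing an edge $(u,a)(v,a)$ with $uv\in E(G)$. Every proper $m$-coloring of $G$ yields an $\cov$-coloring. As $m\ge\eps\ge n-1$, we obtain one more by giving color $a$ to $u$ and $v$, and distinct colors other than $a$ to the remaining vertices. So again $P_{DP}(G,\cov)>P(G,m)$. \hfill$\Box$

\section{Proof of Theorem~\ref{main2}}\label{sec<}

Let $r_0$ be the least length of an unbalanced cycle. Define a full $m$-fold cover $\cov$ by taking $\pi_{uv}(a)\equiv a+1\pmod m$ on each edge directed from $u$ to $v$, and the identity on each undirected edge. Then $\pi_C$ adds $s(C)$ modulo $m$. Since $|s(C)|\le\eps<m$, it moves no color if $C$ is balanced, and all $m$ colors otherwise. By Lemma~\ref{lemkey}(ii),
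$$
D(C)=\begin{cases}0,&\text{if $C$ is balanced},\\ m^{n-|C|+1},&\text{if $C$ is unbalanced}.\end{cases}
$$
Thus $W=m^{n-r_0+1}>0$. As $r_0$ is even, an odd cycle is either balanced or longer than $r_0$, so its defect is at most $W/m$. Lemma~\ref{lemsign}(ii) gives $P_{DP}(G,m)\le P_{DP}(G,\cov)<P(G,m)$. \hfill$\Box$

\section{A remark on plane graphs}\label{secplane}

The proofs are now complete, and we close with an example. The March 2022 version of~\cite{ZD} ends with a guess which would place a $2$-connected plane graph in $DP_\approx$ whenever all its faces are odd and all its edges lie on triangles. Some further condition on separating cycles is needed.

Draw a $4$-cycle $x_1x_2x_3x_4$, with a $5$-cycle $y_1\cdots y_5$ inside it and a $5$-cycle $z_1\cdots z_5$ outside it. Join $y_i$ and $z_i$ to $x_i$ and $x_{i+1}$ for $i\in[4]$, where $x_5=x_1$, and join $y_5$ and $z_5$ to $x_1$. The resulting plane graph is $2$-connected, its faces are two pentagons and eighteen triangles, and every edge lies on a triangle. Direct the five edges
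$$
x_2\to x_3,\qquad x_2\to y_2,\qquad x_2\to z_2,\qquad y_1\to y_2,\qquad z_1\to z_2.
$$
The only triangles containing a directed edge are $x_2x_3y_2$, $x_2x_3z_2$, $x_2y_1y_2$ and $x_2z_1z_2$. Each of them is balanced, while $x_1x_2x_3x_4$ is not. By Theorem~\ref{main2}, or equally by Theorem~\ref{ZD2}, this graph lies in $DP_<$.

We do not know whether the bound $\eps2^\eps$ in Theorems~\ref{main1} and~\ref{main2} can be replaced by a polynomial in $\eps$.

\end{document}
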